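\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cl}{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathfrak{T}}

\title{Stability, Tur\'an expressions and the $h^*$-polynomials of matroid polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zeros of the $h^*$-polynomial of a lattice polytope control the shape of its
coefficients. Ferroni conjectured that these zeros are all real for the base polytope
of every matroid. We show that the conjecture fails already in rank two.

Let $M_{a,b}$ be the matroid of rank two on $n=a+b$ elements with one parallel class
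of size $a$ and $b$ further elements in general position. We express its
$h^*$-polynomial through a family of polynomials satisfying a first-order differential
recurrence. The theorem of Borcea and Br\"and\'en on stability preservers gives the
interlacing of this family, and its Tur\'an expressions give two-sided bounds on the
negative axis.

As an application, we prove that the $h^*$-polynomial of $M_{a,b}$ has at least
$\sqrt b/2$ non-real zeros if $2n^{4/5}\le b\le n/5$. For instance, that of
$M_{80000,20000}$ has more than $70$. Finally, we prove that all zeros are real and
simple if $b\le n^{4/5}/10$, so the exponent $4/5$ is sharp.
\end{abstract}

\tableofcontents

\section{Introduction}

Real-rootedness is one of the main sources of inequalities in combinatorics. A
polynomial with nonnegative coefficients and only real zeros has log-concave and
unimodal coefficients, see \cite{Bra15}. In Ehrhart theory one asks this of
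$h^*$-polynomials. For a lattice polytope $P\subset\mathbb{R}^n$ of dimension $d$, the
$h^*$-polynomial is defined by
$$
\sum_{m\ge0}|mP\cap\mathbb{Z}^n|\,t^m=\frac{h^*(P;t)}{(1-t)^{d+1}},
$$
and its coefficients are nonnegative by a theorem of Stanley \cite{Sta80}.

Base polytopes of matroids have received particular attention. De Loera, Haws and
K\"oppe \cite{DHK09} conjectured that their Ehrhart polynomials have positive
coefficients and that their $h^*$-polynomials are unimodal. Ferroni \cite{Fer22b}
disproved the first statement in every rank at least three. He also proposed in
\cite{Fer22a} a strengthening of the second, namely that these $h^*$-polynomials are
real-rooted, and he proved it for minimal matroids. Ferroni, Jochemko and Schr\"oter
\cite{FJS22} proved that all matroids of rank two are Ehrhart positive, and that the
sparse paving ones have real-rooted $h^*$-polynomials. Unimodality for all uniform
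matroids was obtained very recently in \cite{Hyp26}. To our knowledge, Ferroni's
conjecture has remained open, even in rank two.

Ding and Zhu \cite{DZ21} studied polynomials produced by recurrences of the form
$f\mapsto pf+qD_tf$. They obtained real zeros from the symbol of the operator, by the
theorem of Borcea and Br\"and\'en \cite{BB09}, and they used the recurrence to write
the Tur\'an expression as a sum of terms of controlled sign. In this paper we use
their symbol criterion to reprove a classical interlacing property for the recurrence
\begin{equation}\label{intro+rec}
(l-r)Q_r(t)=(kt+r+1)Q_{r+1}(t)+t(1-t)D_tQ_{r+1}(t),\qquad Q_l(t)=1,
\end{equation}
whose Tur\'an expressions are also sums of terms of controlled sign. By estimating
them, we settle Ferroni's conjecture in the negative.

In Section 2, we derive from the symbol of \eqref{intro+rec} that the $Q_r$ have
simple negative zeros and that $Q_0$ alternates in sign at the zeros of $Q_1$ (see
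Theorem \ref{thm+RS}). We also give a criterion for counting non-real zeros (see Lemma
\ref{lem+count}).

In Section 3, we show that the normalized Tur\'an expressions of the $Q_r$ are sums of
squares that decrease with $r$ (see Theorem \ref{thm+Turan}). We then determine the
first of them up to a constant factor on a long interval (see Theorem \ref{thm+size}).
This measures how far the $Q_r$ oscillate.

In Section 4, we write the $h^*$-polynomial of the rank two matroid $M_{a,b}$ as
$H(t)-bt$, where $H$ is built from the $Q_r$ and $n=a+b$ (see Proposition
\ref{prop+h}). Near $t=-1/n$ the polynomial $H$ oscillates rapidly with amplitude of
order $b^{-1/4}$, while $bt$ is of order $b/n$. When the linear term is the larger,
the oscillations no longer reach zero. This happens for $2n^{4/5}\le b\le n/5$ and
produces at least $\sqrt b/2$ non-real zeros (see Theorem \ref{thm+main}). For
$b\le n^{4/5}/10$, all zeros are real (see Theorem \ref{thm+real}).

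We use the following notation. The set of nonnegative integers is $\mathbb{N}$, the
space of real polynomials of degree at most $d$ is $\mathbb{R}_d[t]$, and $D_t=d/dt$.
Throughout, $k\ge l\ge1$ are integers and $n=k+l$. Non-real zeros are counted with
multiplicity.

\section{Stability of polynomials}

\subsection{Definitions of stability}

A nonzero real polynomial is \emph{real stable} if it does not vanish when all its
variables have positive imaginary part. In one variable this means that all its zeros
are real. We need two standard facts.

\begin{thm}\label{thm+BB}
\begin{itemize}
\item[\rm(a)] \emph{\cite{BB09}} Let $\mathbb{T}:\mathbb{R}_d[t]\to\mathbb{R}[t]$ be
linear. If the symbol $\mathbb{T}[(t+w)^d]$ is real stable in $(t,w)$, then
$\mathbb{T}$ sends each real-rooted polynomial to a real-rooted polynomial or to zero.
\item[\rm(b)] \emph{(Hermite--Biehler, see \cite{BB09,RS02})} Let $F$ and $G$ be
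real-rooted with positive leading coefficients and $\deg G=\deg F+1$. If the zeros of
$F$ interlace those of $G$, then $G(t)+wF(t)$ is real stable.
\end{itemize}
\end{thm}

\subsection{Real stability}

For $r\in\mathbb{N}$, define
\begin{equation}\label{def+Q}
Q_r(t)=\sum_{i\ge0}\binom ki\binom l{i+r}t^i .
\end{equation}
Then $\deg Q_r=l-r$ for $r\le l$, and $Q_r=0$ for $r>l$.

\begin{prop}
For $0\le r\le l$ we have
\begin{align}
(k+r+1)Q_{r+1}&=(l-r)Q_r+(1-t)D_tQ_r,\label{rec+down}\\
(l-r)Q_r&=(kt+r+1)Q_{r+1}+t(1-t)D_tQ_{r+1}.\label{rec+up}
\end{align}
Consequently, for $1\le r\le l$,
\begin{equation}\label{rec+three}
(l-r+1)Q_{r-1}=[r+(k-l+r)t]\,Q_r+(k+r+1)\,t\,Q_{r+1}.
\end{equation}
\end{prop}

\begin{proof}
We use $(j+1)\binom N{j+1}=(N-j)\binom Nj$. The coefficient of $t^i$ on the right of
\eqref{rec+down} is $\binom ki\binom l{i+r+1}[(i+r+1)+(k-i)]$. On the right of
\eqref{rec+up} it is $\binom ki\binom l{i+r}[(l-i-r)+i]$. This proves both
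identities. Replacing $r$ by $r-1$ in \eqref{rec+up} and eliminating $D_tQ_r$ by
\eqref{rec+down} gives \eqref{rec+three}.
\end{proof}

The $Q_r$ are Jacobi polynomials after a change of variable, so the next result is
classical. We prove it by the symbol criterion of \cite[Theorem 2.4]{DZ21}.

\begin{thm}\label{thm+RS}
For $0\le r<l$, the polynomial $Q_r$ has only simple negative zeros. If
$t_1>\cdots>t_{l-1}$ are the zeros of $Q_1$, then $(-1)^jQ_0(t_j)>0$ for all $j$.
\end{thm}

\begin{proof}
We argue by downward induction on $r$, the polynomial $Q_{l-1}$ being linear. Let
$d=l-r-1\ge1$ and $\mathbb{T}f=(kt+r+1)f+t(1-t)D_tf$. Then
$$
\mathbb{T}[(t+w)^d]=(t+w)^{d-1}\,[G(t)+wF(t)],
$$
where $F=kt+r+1$ and $G=t[(k-d)t+r+1+d]$. Since
$$
-\frac{r+1+d}{k-d}<-\frac{r+1}{k}<0,
$$
the zero of $F$ lies between those of $G$. By Theorem \ref{thm+BB} and
\eqref{rec+up}, the real-rootedness of $Q_{r+1}$ passes to $Q_r$. The zeros are
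negative because the coefficients are positive.

On $t<0$, the equations \eqref{rec+down} and \eqref{rec+up} form a nonsingular linear
system of first order for $(Q_r,Q_{r+1})$. Hence these two polynomials have no common
negative zero, and \eqref{rec+down} shows that the zeros of $Q_r$ are simple. Finally,
\eqref{rec+up} gives $lQ_0(t_j)=t_j(1-t_j)Q_1'(t_j)$, and $Q_1'(t_j)$ has sign
$(-1)^{j-1}$.
\end{proof}

\subsection{A criterion for non-real zeros}

\begin{lem}\label{lem+count}
Let $f$ be a polynomial of degree $d\ge2$ with nonnegative coefficients and $f(0)>0$.
Suppose that $f$ has no zero in an interval $I\subset(-\infty,0)$, and that $f(t)+ct$
has $m$ distinct zeros in $I$ for some $c\in\mathbb{R}$. Then $f$ has at least $m-2$
non-real zeros.
\end{lem}

\begin{proof}
Put $g=f/t$. The polynomial $t^2g'=tf'-f$ has degree $d$, a negative constant term
and a positive leading coefficient. So it has a positive zero, and $g'$ has at most
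$d-1$ negative zeros.

Let $f$ have $N$ real zeros, counted with multiplicity. They are all negative. Rolle's
theorem supplies $N-1$ negative zeros of $g'$, of which at most one lies in $I$. Since
$g=-c$ at $m$ points of $I$, the function $g'$ also has at least $m-1$ zeros in $I$.
Therefore $(N-2)+(m-1)\le d-1$, that is, $d-N\ge m-2$.
\end{proof}

\section{The Tur\'an expressions}

In this section we assume
\begin{equation}\label{hyp}
l\ge2\qquad\text{and}\qquad k\ge\max\{4l,40\},
\end{equation}
and we put $t=-s^2$ with $s>0$. For $0\le r\le l$, let
$$
\omega_r=\sqrt{\binom n{l-r}\Big/\binom nl},\qquad
u_r(s)=\frac{s^rQ_r(-s^2)}{\omega_r},
$$
$$
\beta_r=\sqrt{(l-r)(k+r+1)},\qquad \lambda_r=\frac rs-(k-l+r)s,
$$
and let $u_{l+1}=0$. Since $\omega_{r+1}^2/\omega_r^2=(l-r)/(k+r+1)$, we have
\begin{equation}\label{omega}
\omega_{2j}\le\rho^{\,j},\qquad\text{where}\quad \rho=\frac l{k+1}<\frac14,
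\end{equation}
and \eqref{rec+three} takes the symmetric form
\begin{equation}\label{rec+u}
\beta_{r-1}u_{r-1}+\beta_ru_{r+1}=\lambda_ru_r,\qquad 1\le r\le l.
\end{equation}
For $0\le r\le l$, define
\begin{equation}\label{def+T}
\TT_r=\beta_r^2(u_r^2+u_{r+1}^2)-\mu_r\beta_ru_ru_{r+1},\qquad
\mu_r=\frac{r+\frac12}{s}-\Big(k-l+r+\frac12\Big)s.
\end{equation}
For $0<r<l$, it follows from \eqref{rec+u} that $\TT_r$ is the mean of the two
weighted Tur\'an expressions
$$
\beta_r^2u_r^2-\beta_{r-1}\beta_ru_{r-1}u_{r+1}\qquad\text{and}\qquad
\beta_r^2u_{r+1}^2-\beta_r\beta_{r+1}u_ru_{r+2}.
$$

\subsection{Dependence on the index}

Writing a Tur\'an expression as a telescoping sum of squares is a classical device for
Bessel functions, see \cite{TN51}. In our setting it gives the following result.

\begin{thm}\label{thm+Turan}
For $1\le r\le l$,
\begin{equation}\label{telescope}
\TT_{r-1}-\TT_r=\frac12\Big[r\Big(s+\frac1s\Big)^2+(k-l)(1+s^2)\Big]u_r^2 .
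\end{equation}
In particular, $\TT_0\ge\TT_1\ge\cdots\ge\TT_l=0$ and $\TT_0>0$. Moreover, the
function $A=\sqrt{\TT_0}/\beta_0$ satisfies
\begin{equation}\label{crude}
u_r^2\le3lA^2,\qquad 1\le r\le l.
\end{equation}
\end{thm}

\begin{proof}
Put $p_r=\beta_ru_ru_{r+1}$ and $\delta=1/s-s$, so that $\mu_{r-1}=\lambda_r-\delta/2$
and $\mu_r=\lambda_r+\delta/2$. Multiplying \eqref{rec+u} by $u_r$ and by
$\beta_{r-1}u_{r-1}-\beta_ru_{r+1}$, we get
$$
p_{r-1}+p_r=\lambda_ru_r^2,\qquad
\beta_{r-1}^2u_{r-1}^2-\beta_r^2u_{r+1}^2=\lambda_r(p_{r-1}-p_r).
$$
Hence
$$
\TT_{r-1}-\TT_r=\Big(\beta_{r-1}^2-\beta_r^2+\frac{\delta\lambda_r}2\Big)u_r^2 .
$$
Now $\beta_{r-1}^2-\beta_r^2=k-l+2r$ and $\lambda_r=r\delta-(k-l)s$, which gives
\eqref{telescope}. We have $\TT_l=0$ because $\beta_l=0$, and $\TT_0>0$ because
$u_l\ne0$. Finally, $(k-l)u_r^2\le2\TT_0=2l(k+1)A^2$, and $2(k+1)\le3(k-l)$ by
\eqref{hyp}.
\end{proof}

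We call $A$ the \emph{amplitude}. With $\gamma=\mu_0/\beta_0$, we have
\begin{equation}\label{def+A}
A^2=u_0^2+u_1^2-\gamma u_0u_1 .
\end{equation}
Thus $A=|u_0|$ at every zero of $u_1$.

\subsection{Dependence on the variable}

Let $\nu=(n+\frac12)s-\frac1{2s}$. For $r=0$, the recurrences \eqref{rec+down} and
\eqref{rec+up} become
\begin{equation}\label{system}
\begin{aligned}
(1+s^2)u_0'&=(\nu+\mu_0)u_0-2\beta_0u_1,\\
(1+s^2)u_1'&=2\beta_0u_0+(\nu-\mu_0)u_1,
\end{aligned}
\end{equation}
where the prime is $d/ds$, and $\nu+\mu_0=2ls$, $\nu-\mu_0=(2k+1)s-1/s$.

The function $\gamma(s)$ decreases strictly from $+\infty$ to $-\infty$. Let
$s_0=1/(2\beta_0)$, and let $s_*$ be the point where $\gamma=-1$. Then
\begin{equation}\label{gamma0}
1-\frac1{2l}\le\gamma(s_0)=1-\frac{k-l+\frac12}{2l(k+1)}<1,
\end{equation}
so $s_0<s_*$. The proof of the next theorem is a variant of the Sonin--P\'olya
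argument, see \cite[Chapter VII]{Sze75}.

\begin{thm}\label{thm+size}
We have $u_1>0$ on $(0,s_0]$. For $s_0\le s\le s_*$, the function
$$
S(s)=\frac{2\beta_0s}{(1+s^2)^{n+1}}\,A(s)^2
$$
satisfies
$$
\frac1{12}\le S(s)\le\frac4{2-|\gamma(s)|}\Big(0.47+\frac1{5l}\Big).
$$
\end{thm}

\begin{proof}
For $s\le s_0$ and $t=-s^2$, the terms of \eqref{def+Q} alternate in sign and decrease
in absolute value. This gives $u_1>0$ on $(0,s_0]$. Put
$\xi=kls_0^2=\frac k{4(k+1)}\in[0.243,0.25]$. Since $u_1=\beta_0sQ_1/l$, the first
terms of the two sums give
$$
\frac34\le1-\xi\le u_0(s_0)\le1-\xi+\frac{\xi^2}4\le0.78,\qquad
\frac7{16}\le u_1(s_0)\le\frac12 .
$$
On this rectangle, the convex function $u_0^2+u_1^2-u_0u_1$ is at most $0.47$, as one
checks at the four corners. It is also at least $\frac34u_0^2\ge\frac{27}{64}$. By
\eqref{def+A} and \eqref{gamma0},
$$
\frac{27}{64}\le A(s_0)^2\le0.47+\frac1{5l}.
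$$
Moreover, $1\le(1+s_0^2)^{n+1}\le\exp\frac{n+1}{4l(k+1)}\le e^{5/32}<1.2$. Therefore
\begin{equation}\label{initial}
\frac13\le S(s_0)\le0.47+\frac1{5l}.
\end{equation}

Next, \eqref{system} yields
\begin{align*}
(1+s^2)(u_0^2+u_1^2)'&=2\nu(u_0^2+u_1^2)+2\mu_0(u_0^2-u_1^2),\\
(1+s^2)(u_0u_1)'&=2\nu u_0u_1+2\beta_0(u_0^2-u_1^2).
\end{align*}
Hence $(A^2)'=\frac{2\nu}{1+s^2}A^2-\gamma'u_0u_1$. The logarithmic derivative of
$(1+s^2)^{n+1}/s$ is $2\nu/(1+s^2)$, so $S'/S=-\gamma'u_0u_1/A^2$. By \eqref{def+A} we
have $A^2\ge(2-|\gamma|)|u_0u_1|$, and thus
$$
\Big|\frac{S'}S\Big|\le\frac{|\gamma'|}{2-|\gamma|}\qquad\text{on }[s_0,s_*].
$$
Since $\gamma$ decreases from $\gamma(s_0)\in(0,1)$ to $-1$ on this interval,
integration gives
$$
\Big|\log\frac{S(s)}{S(s_0)}\Big|\le\log2+\log\frac2{2-|\gamma(s)|}\le\log4 .
$$
Together with \eqref{initial}, this proves the theorem.
\end{proof}

\section{The \texorpdfstring{$h^*$}{h*}-polynomials of matroid polytopes}

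The \emph{base polytope} of a matroid $M$ is the convex hull of the indicator vectors
of its bases. We write $h^*(M;t)$ for its $h^*$-polynomial.

\begin{conj}\emph{\cite{Fer22a}}\label{conj+F}
For every matroid $M$, the polynomial $h^*(M;t)$ has only real zeros.
\end{conj}

\subsection{Matroids of rank two with one nontrivial parallel class}

Let $a\ge1$, $b\ge2$ and $n=a+b$, and fix a set $C\subset\{1,\dots,n\}$ of size $a$.
Let $M_{a,b}$ be the matroid whose bases are the two-element subsets of
$\{1,\dots,n\}$ that are not contained in $C$. It is connected, and its base polytope
is the $(n-1)$-dimensional polytope
$$
P=\Big\{x\in[0,1]^n:\ \sum_{i=1}^nx_i=2,\ \ \sum_{i\in C}x_i\le1\Big\}.
$$
Conjecture \ref{conj+F} is known at both ends of this family, since $M_{a,2}$ is a
minimal matroid \cite{Fer22a} and $M_{1,b}$ and $M_{2,b}$ are sparse paving
\cite{FJS22}.

From now on we assume $a\ge b$ and take
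$$
k=a+1,\qquad l=b-1 .
$$
A formula for the $h^*$-polynomial of any matroid of rank two is given in
\cite{FJS22}. We need it in the following form.

\begin{prop}\label{prop+h}
We have
$$
h^*(M_{a,b};t)=H(t)-bt,\qquad\text{where}\quad H(t)=\sum_{j\ge0}t^jQ_{2j}(t).
$$
In particular, $h^*(M_{a,b};t)$ has degree $l$.
\end{prop}

\begin{proof}
Let $L(m)$ be the number of $x\in\mathbb{N}^n$ with $\sum_i x_i=2m$ and
$\sum_{i\in C}x_i\le m$. Such a vector lies outside $mP$ exactly when $x_i>m$ for some
$i\notin C$, and this $i$ is then unique. For each of the $b$ choices of $i$ there are
$\binom{m+n-2}{n-1}$ such vectors. Hence
$$
\sum_{m\ge0}|mP\cap\mathbb{Z}^n|\,t^m=\sum_{m\ge0}L(m)t^m-\frac{bt}{(1-t)^n}.
$$
Let $t=y^2$ and $0<y<R<1$. Sorting the vectors by their coordinate sums inside and
outside $C$, we obtain
$$
\sum_{m\ge0}L(m)t^m=\frac1{2\pi i}\oint_{|z|=R}
\frac{dz}{(1-yz)^a(1-y/z)^b\,z\,(1-z^2)}.
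$$
We substitute $z=(\zeta+y)/(1+y\zeta)$, which is an automorphism of the unit disc.
Then
$$
1-yz=\frac{1-t}{1+y\zeta},\quad 1-\frac yz=\frac{1-t}{1+y/\zeta},\quad
\frac1z=\frac{1+y\zeta}{\zeta(1+y/\zeta)},\quad
\frac{dz}{1-z^2}=\frac{d\zeta}{1-\zeta^2}.
$$
The new contour lies in the unit disc and surrounds $\zeta=0$. So
$$
(1-t)^n\sum_{m\ge0}L(m)t^m=\frac1{2\pi i}\oint
\frac{(1+y\zeta)^k(1+y/\zeta)^l}{\zeta(1-\zeta^2)}\,d\zeta .
$$
The coefficient of $\zeta^{-2j}$ in the numerator is $t^jQ_{2j}(t)$, so the right side
is $H(t)$. The term $t^jQ_{2j}$ has degree $l-j$ or vanishes. This gives the degree
when $l\ge2$, and for $l=1$ we have $h^*(M_{a,2};t)=1+(a-1)t$.
\end{proof}

When \eqref{hyp} holds, the notation of Section 3 gives
\begin{equation}\label{H+u}
H(-s^2)=\sum_{0\le 2j\le l}(-1)^j\omega_{2j}\,u_{2j}(s).
\end{equation}

\subsection{Non-real zeros}

Our main result is the following.

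\begin{thm}\label{thm+main}
If $2n^{4/5}\le b\le n/5$, then $h^*(M_{a,b};t)$ has at least $\sqrt b/2$ non-real
zeros.
\end{thm}

\begin{proof}
The hypothesis forces $n\ge10^5$ and $b\ge20000$. Thus \eqref{hyp} holds, and
$$
\sqrt l>141,\qquad \beta_0^2=l(k+1)\ge0.8\,ln .
$$
We work on the interval $J=[n^{-1/2},2n^{-1/2}]$ and put $\tau=ns^2\in[1,4]$. By
\eqref{def+T},
\begin{equation}\label{mu+bound}
|\mu_r|\le\max\{r+\tfrac12,\,2\}\sqrt n\qquad\text{on }J.
\end{equation}
In particular, $|\gamma|<0.02$ on $J$, and $J\subset[s_0,s_*]$.

\begin{cl}\label{cl+1}
On $J$ we have $|u_0|\le1.1A$ and $|H(-s^2)-u_0|\le0.4A$.
\end{cl}

\begin{proof}
Let $0\le r\le\sqrt l/4$. Then $\beta_r^2\ge0.99\beta_0^2$, and
$|\mu_r|\le0.26\sqrt{ln}\le0.3\beta_r$ by \eqref{mu+bound}. By \eqref{def+T} and
Theorem \ref{thm+Turan},
$$
0.85\,\beta_r^2u_r^2\le\TT_r\le\TT_0=\beta_0^2A^2,
$$
so $|u_r|\le1.1A$. For $r>\sqrt l/4$ we use \eqref{crude}. Then \eqref{H+u} and
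\eqref{omega} give
$$
|H(-s^2)-u_0|\le1.1A\sum_{j\ge1}4^{-j}+\frac43\,2^{-\sqrt l/4}\sqrt{3l}\,A\le0.4A,
$$
where the last step uses $\sqrt l>141$.
\end{proof}

\begin{cl}\label{cl+2}
On $J$ we have $h^*(M_{a,b};-s^2)>0$.
\end{cl}

\begin{proof}
Theorem \ref{thm+size} gives $S\le0.96$ on $J$. Also $(1+s^2)^{n+1}\le1.001e^\tau$ and
$2\beta_0s\ge1.78\sqrt{l\tau}$. Hence
$$
A\le0.735\,e^{\tau/2}(l\tau)^{-1/4}.
$$
The function $e^{\tau/2}\tau^{-5/4}$ is log-convex, so on $[1,4]$ it is bounded by its
values at the endpoints, which are less than $1.65$. By Claim \ref{cl+1},
$$
|H(-s^2)|\le1.5A\le1.83\,\tau\,b^{-1/4}.
$$
On the other hand, $b^{5/4}\ge2^{5/4}n>2.37n$, so that
$$
bs^2=\frac{b\tau}n>2.37\,\tau\,b^{-1/4}.
$$
The claim now follows from Proposition \ref{prop+h}.
\end{proof}

\begin{cl}\label{cl+3}
The function $H(-s^2)$ has at least $0.56\sqrt l-2$ distinct zeros in $J$.
\end{cl}

\begin{proof}
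The vector $(u_0,u_1)$ never vanishes. Let $\vartheta(s)$ be a continuous choice of
its argument. By \eqref{system},
$$
(1+s^2)\vartheta'=2\beta_0-\mu_0\sin2\vartheta .
$$
By \eqref{mu+bound}, the increase of $\vartheta$ over $J$ is at least
$$
\frac{2\beta_0-2\sqrt n}{\sqrt n\,(1+4/n)}\ge\frac{1.788\sqrt l-2}{1.0001}>1.77\sqrt l .
$$
So $u_1$ has at least $0.56\sqrt l-1$ zeros in $J$. At these zeros $A=|u_0|$, so
$H(-s^2)$ has the sign of $u_0$ by Claim \ref{cl+1}. These signs alternate by Theorem
\ref{thm+RS}.
\end{proof}

We now apply Lemma \ref{lem+count} with $f=h^*(M_{a,b};t)$, $c=b$ and
$I=[-4/n,-1/n]$. By Claims \ref{cl+2} and \ref{cl+3}, the number of non-real zeros is
at least $0.56\sqrt l-4>0.53\sqrt l>\sqrt b/2$.
\end{proof}

\begin{coro}
Conjecture \ref{conj+F} is false in every rank at least two. In particular,
$h^*(M_{80000,20000};t)$ has more than $70$ non-real zeros.
\end{coro}

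\begin{proof}
For $n=10^5$ we have $2n^{4/5}=20000=n/5$, so Theorem \ref{thm+main} applies. Adding
a coloop raises the rank by one and does not change the $h^*$-polynomial.
\end{proof}

\begin{rem}
Rank two is the least possible, because the base polytope of a matroid of rank one is
a unimodular simplex. The matroid $M_{a,b}$ is paving, and its cyclic flats form a
chain. It is therefore a nested matroid, and hence a lattice path matroid, a
transversal matroid and a positroid. So Conjecture \ref{conj+F} fails in each of these
classes. Passing to duals gives connected counterexamples of arbitrarily large rank.
\end{rem}

\subsection{Real zeros}

The same estimates show that the exponent in Theorem \ref{thm+main} cannot be lowered.

\begin{thm}\label{thm+real}
If $2\le b\le n^{4/5}/10$, then $h^*(M_{a,b};t)$ has only simple negative zeros.
\end{thm}

\begin{proof}
For $b=2$ the polynomial is linear, so let $b\ge3$. Then $n\ge71$ and $n>23b$. Hence
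$k\ge20b$, the condition \eqref{hyp} holds, and $\rho\le1.05\,b/n\le0.05$. The
hypothesis reads $n^2\ge10^{5/2}b^{5/2}$.

\begin{cl}\label{cl+4}
For all $s\ge s_0$ we have $A(s)\ge2bs^2$.
\end{cl}

\begin{proof}
First let $s_0\le s\le s_*$. Since $n\ge71$,
$$
(1+s^2)^n\ge\binom n2s^4+\binom n3s^6\ge2\sqrt{\binom n2\binom n3}\,s^5
\ge\frac12n^{5/2}s^5 .
$$
By Theorem \ref{thm+size} and $\beta_0\le\sqrt{bn}$,
$$
A^2\ge\frac{(1+s^2)^n}{24\beta_0s}\ge\frac{n^2s^4}{48\sqrt b}
\ge\frac{10^{5/2}}{48}\,b^2s^4\ge4b^2s^4 .
$$

Now let $s\ge s_*$. Then $\gamma\le-1$, which gives $ks>\beta_0$ and so $ks^2\ge l$.
Since $Q_l=1$,
$$
u_l^2=\binom nls^{2l}\ge\frac{(ks^2)^l}{l!}\ge\frac{l^{\,l-2}}{l!}\,k^2s^4 .
$$
The sequence $l^{\,l-3}/l!$ equals $1/4$ for $l=2$ and $1/6$ for $l=3$, and it is
nondecreasing for $l\ge3$. By \eqref{crude},
$$
A^2\ge\frac{u_l^2}{3l}\ge\frac{k^2s^4}{18}\ge4b^2s^4. \qedhere
$$
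\end{proof}

Let $t_j=-s_j^2$, for $1\le j\le l-1$, be the zeros of $Q_1$ as in Theorem
\ref{thm+RS}. By Theorem \ref{thm+size} we have $s_j>s_0$, and by Theorem
\ref{thm+RS} we have $Q_0(t_j)=(-1)^jA(s_j)$. The recurrence \eqref{rec+three} with
$r=1$ gives
$$
t_jQ_2(t_j)=\frac l{k+2}\,Q_0(t_j),
$$
so the first two terms of $H(t_j)$ have the same sign. By \eqref{omega} and
\eqref{crude}, the remaining terms of \eqref{H+u} contribute at most
$$
\frac{\rho^2\sqrt{3l}}{1-\rho}\,A(s_j)\le
\frac{1.05^2\sqrt3}{0.95}\cdot\frac{b^{5/2}}{n^2}\,A(s_j)\le0.01A(s_j)
$$
in absolute value. Using Claim \ref{cl+4}, we conclude that
$$
(-1)^j\,h^*(M_{a,b};t_j)\ge0.99A(s_j)-bs_j^2>0,\qquad 1\le j\le l-1.
$$
Moreover, $h^*(M_{a,b};t)$ equals $1$ at $t=0$ and has sign $(-1)^l$ near $-\infty$.
It therefore changes sign $l$ times on the negative axis, and its degree is $l$.
\end{proof}

\begin{rem}
Theorems \ref{thm+main} and \ref{thm+real} locate the onset of non-real zeros up to a
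factor $20$. We have not tried to find the smallest counterexample. Our results do not
decide the unimodality conjecture of \cite{DHK09}, nor whether $h^*(M;t)$ is
real-rooted for every uniform matroid $M$.
\end{rem}

\end{document}
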